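\documentclass{amsart}

\usepackage{amssymb}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoL}{Theorem}
\renewcommand{\thetheoL}{\Alph{theoL}}

\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\supp}{\operatorname{supp}}

\newcommand{\dem}{\noindent {\bf Proof. }}
\newcommand{\fin}{\hspace*{\fill} $\square$ \vskip0.2cm}

\begin{document}

\title[Sharp weak Burkholder inequalities]
{Sharp weak type forms of Burkholder's inequality \\ for classical
and noncommutative martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parcet found two weak type $(1,1)$ forms of Burkholder's
inequality. In both, a martingale bounded in $L_1$ is written as a
sum of martingales, controlled by a conditional square function
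and by a diagonal term. We extend both estimates to noncommutative
martingales. The second one was known for $\kk$-regular
filtrations with a constant of order $\kk$. We lower this to
$\log \kk / \log\log \kk$ and show that the new order is optimal,
already for scalar martingales. In particular, the estimate is
false for general filtrations, which answers questions of Parcet
and Randrianantoanina. As an application, we show that regularity
can be replaced by integrability in $L \log L / \log\log L$, and
that this is the best possible condition in the Lorentz scale.
\end{abstract}

\maketitle

\section*{Introduction and Main Results}

Let $f = (f_1, f_2, \ldots)$ be a martingale on a probability
space $(\Omega, \mathsf{A}, \Pb)$, relative to a filtration
$(\mathsf{A}_n)_{n \ge 1}$ with conditional expectations $\E_n$.
With the conventions $f_0 = 0$ and $\E_0 = \E_1$, its conditional
square function is
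$$s(f) = \Big( \sum_{n \ge 1} \E_{n-1} |df_n|^2 \Big)^{1/2}.$$
For $2 \le p < \infty$, Burkholder \cite{B,BG} proved that
$\|f\|_p$ is comparable to $\|s(f)\|_p + \|df\|_{\ell_p(L_p)}$.
For $1 < p < 2$, Junge and Xu \cite{JX} showed that the correct
statement is
\begin{equation} \tag{$\mathsf{B}_p$}
\|f\|_p \sim_{\cc_p} \inf_{f = g+h} \Big\{ \|s(g)\|_p + \Big(
\sum_{n \ge 1} \|dh_n\|_p^p \Big)^{1/p} \Big\},
\end{equation}
where $g$ and $h$ range over martingales for the same filtration.

\vskip5pt

The endpoint $p=1$ was studied by Parcet \cite{P}, who observed
that the last term has two incomparable weak versions. He proved
that every martingale bounded in $L_1$ splits into two martingales
$f = g+h$ such that
\begin{equation} \tag{$\mathsf{WB}_1$} \label{WB1}
\|s(g)\|_{1,\infty} + \Big\| \sum_{n \ge 1} |dh_n|
\Big\|_{1,\infty} \le \cc \, \|f\|_1.
\end{equation}
Call a filtration \emph{$\kk$-regular} if $f_n \le \kk f_{n-1}$
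for all $n \ge 2$ and all positive martingales. For such
filtrations he also obtained a martingale decomposition with
\begin{equation} \tag{$\mathsf{WB}_2$} \label{WB2}
\|s(g)\|_{1,\infty} + \sup_{\lambda > 0} \, \lambda \sum_{n \ge 1}
\Pb \big\{ |dh_n| > \lambda \big\} \le \cc(\kk) \, \|f\|_1,
\end{equation}
where $\cc(\kk) = O(\kk)$. He showed that an absolute constant
suffices when $g$ and $h$ are only required to be adapted, and
asked at the end of \cite[Section 3]{P} whether the same is true
for martingales.

\vskip5pt

In the noncommutative theory the square function splits into a
column and a row part. Randrianantoanina \cite{R3} proved the
analog of \eqref{WB2} for finite $L_2$-martingales with three
\emph{adapted} sequences, and asked in \cite[Remark 3.9]{R3}
whether they can be martingale differences. The later extension to
differentially subordinate martingales \cite{JRWZ} also uses
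adapted sequences. Noncommutative Davis decompositions into
martingales are available in Hardy spaces \cite{JP,Pe,RWX}. To our
knowledge, \eqref{WB1} has had no noncommutative counterpart, and
the two questions above have remained open.

\vskip5pt

We work in a von Neumann algebra $\M$ with a normal faithful
tracial state $\tau$, a filtration $(\M_n)_{n \ge 1}$ of von
Neumann subalgebras and trace preserving conditional expectations
$\E_n$. Regularity is defined as above. We write $\tau\{|a| >
\lambda\}$ for $\tau(\chi_{(\lambda,\infty)}(|a|))$ and put
$$s_c(x) = \Big( \sum_{n \ge 1} \E_{n-1}(dx_n^* dx_n) \Big)^{1/2},
\qquad s_r(x) = s_c(x^*).$$
The two diagonal quasi-norms of a sequence $d = (d_n)$ are
\begin{align*}
\|d\|_{L_{1,\infty}(\M;\ell_1)} & = \inf \Big\{ \Big\| \sum_{n \ge
1} \sum_{l=0}^3 w_{l,n} \Big\|_{1,\infty} : \ d_n = \sum_{l=0}^3
\mathrm{i}^l w_{l,n}, \ w_{l,n} \ge 0 \Big\}, \\
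\|d\|_{L_{1,\infty}(\M_{\oplus \infty})} & = \sup_{\lambda > 0} \,
\lambda \sum_{n \ge 1} \tau \big\{ |d_n| > \lambda \big\}.
\end{align*}
The first one is a weak version of Junge's $L_p(\M;\ell_1)$ norm
\cite{J}. For commutative $\M$ it agrees with $\| \sum_n |d_n|
\|_{1,\infty}$ up to a factor $\sqrt{2}$. Throughout the paper
$\cc$ denotes a positive absolute constant, not always the same.
Our first result extends \eqref{WB1}.

\begin{theoL} \label{ThA}
Let $x$ be a martingale bounded in $L_1(\M)$ and let $T \ge 2$.
There are martingales $x^c, x^r, x^d$ for the same filtration,
with $x = x^c + x^r + x^d$, such that
$$\frac1T \Big( \|s_c(x^c)\|_{1,\infty} + \|s_r(x^r)\|_{1,\infty}
\Big) + \|dx^d\|_{L_{1,\infty}(\M;\ell_1)} \le \cc \, \|x\|_1.$$
\end{theoL}

For commutative $\M$ and $T=2$ we recover \eqref{WB1} by taking $g
= x^c + x^r$. The classical proof bounds the large jumps of $f$ by
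the increments of its maximal function. That argument is not
available here, because a positive noncommutative martingale need
not have a majorant in $L_{1,\infty}$, see \cite{CR}. The role of
$T$ is explained by our second result, which quantifies how the
two terms of \eqref{WB2} can be traded against each other.

\begin{theoL} \label{ThB}
Let $\kk > 1$ and $T \ge 2$.
\begin{itemize}
\item[i)] If the filtration is $\kk$-regular, the decomposition in
Theorem \ref{ThA} can be chosen to satisfy in addition
$$\|dx^d\|_{L_{1,\infty}(\M_{\oplus \infty})} \le \cc \Big( 1 +
\frac{\log \kk}{\log T} \Big) \|x\|_1.$$
\item[ii)] There is a scalar martingale $0 \le f \le \kk$ with
$\|f\|_1 = 1$, on a finite probability space with a $\kk$-regular
filtration, such that every martingale decomposition $f = g+h$
with $\|s(g)\|_{1,\infty} \le T$ satisfies
$$\sup_{\lambda > 0} \, \lambda \sum_{n \ge 1} \Pb \big\{ |dh_n| >
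\lambda \big\} \ge \frac{1}{16} \Big\lfloor \frac{\log \kk}{11
\log T} \Big\rfloor.$$
\end{itemize}
Consequently, the best constant in \eqref{WB2} satisfies
$$\cc(\kk) \sim \frac{\log \kk}{\log \log \kk} \quad \mbox{as}
\quad \kk \to \infty,$$
and so does the best constant in its noncommutative form with
three martingales.
\end{theoL}

Here $\sim$ means equivalence up to absolute constants. Since the
martingales in ii) are finite and bounded, the questions of Parcet
and Randrianantoanina both have a negative answer. It is then
natural to ask what survives for an arbitrary filtration. Let
$\mu_t(x)$ be the generalized singular values of $x$ and set
$$\psi(t) = \frac{\log(16t)}{\log\log(16t)} \quad (t \ge 1),
\qquad \|x\|_\psi = \int_0^1 \mu_t(x) \, \psi(1/t) \, dt.$$
This is the Lorentz norm of the space $L \log L / \log\log L$.

\begin{theoL} \label{ThC}
The following holds when no regularity is assumed.
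\begin{itemize}
\item[i)] There is a positive, uniformly integrable scalar
martingale $f$ with the following property. If $f = g+h$ is a
martingale decomposition and $s(g) \in L_{p,\infty}$ for some $p >
0$, then
$$\sum_{n \ge 1} \Pb \big\{ |dh_n| > \lambda \big\} = \infty \quad
\mbox{for every} \quad \lambda > 0.$$
\item[ii)] If $\|x\|_\psi < \infty$, then $(\E_n x)_{n \ge 1}$ is
a sum of martingales $x^c, x^r, x^d$ with
$$\|s_c(x^c)\|_{1,\infty} + \|s_r(x^r)\|_{1,\infty} + \sum_{n \ge
1} \|dx_n^d\|_1 \le \cc \, \|x\|_\psi.$$
If $\psi$ is replaced by a positive increasing function $w =
o(\psi)$, this fails with any constant. It fails even for scalar
martingales and with $\|dx^d\|_{L_{1,\infty}(\M_{\oplus \infty})}$
as the last term.
\end{itemize}
\end{theoL}

All the upper estimates come from one decomposition, built in
Section \ref{S1}. We borrow from Randrianantoanina \cite{R2,R3}
the use of Cuculescu's projections \cite{C} at a lacunary family
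of levels, and the triangular truncation that separates columns
from rows. The new point is the treatment of the large jumps. We
cut them out of $x_n$ by inserting projections between the two
factors of $x_n^{1/2} x_n^{1/2}$, and we stop at each level so as
to absorb what has been cut out at all higher levels. The
resulting pieces are positive, and those of a given level have
orthogonal supports.

\section{Martingale Decompositions}
\label{S1}

We use the standard properties of measurable operators \cite{FK},
in particular
\begin{equation} \label{Eq-Triangle}
\tau\{|a+b| > s+t\} \le \tau\{|a| > s\} + \tau\{|b| > t\} \qquad
(s,t \ge 0).
\end{equation}
If $a \ge 0$ and $e$ is a projection, then
\begin{equation} \label{Eq-Compress}
\tau\{a > \lambda\} \le \tau(1-e) + \tau\{eae > \lambda\}.
\end{equation}
To see this, apply \eqref{Eq-Triangle} to $a = a^{1/2}(1-e)a^{1/2}
+ a^{1/2} e a^{1/2}$. The support of the first summand has trace
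at most $\tau(1-e)$, and the second has the distribution of $eae$.
A series of positive operators whose partial sums obey a uniform
bound for their distribution functions, tending to $0$ at
infinity, converges in measure and its sum obeys the same bound.
So we only need to estimate partial sums. For $n \ge 2$ we write
$$\D_n = \mathrm{id} - \E_{n-1},$$
which is an orthogonal projection on $L_2(\M)$.

\vskip5pt

By the noncommutative Krickeberg decomposition \cite{C,R1}, a
martingale bounded in $L_1(\M)$ can be written as $x =
\sum_{l=0}^3 \mathrm{i}^l x^{(l)}$, where the $x^{(l)}$ are
positive martingales with $\|x^{(l)}\|_1 \le \cc \|x\|_1$. All the
quantities to be estimated are homogeneous and satisfy a
quasi-triangle inequality. We may therefore assume that
$$x_n \ge 0 \quad \mbox{and} \quad \tau(x_n) = 1.$$
We also fix levels $(\lambda_j)_{j \ge 0}$ with $\lambda_0 = 1$
and $\lambda_{j+1} \ge 4 \lambda_j$.

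\subsection{Nested stopping projections}

Let $\xi_n = x_n^{1/2}$ and $e_{j,0} = 1$ for all $j \ge 0$. Once
the projections $e_{j,n-1}$ are known for all $j$, define
\begin{align*}
l_{j,n} & = \chi_{(\lambda_j,\infty)} \big( \xi_n e_{j,n-1} \xi_n
\big), & r_{j,n} & = \bigvee_{i \ge j} l_{i,n}, \\
y_{j,n} & = e_{j,n-1} \xi_n (1 - r_{j,n}) \xi_n e_{j,n-1}, &
z_{j,n} & = e_{j,n-1} \xi_n r_{j,n} \xi_n e_{j,n-1},
\end{align*}
and
$$e_{j,n} = e_{j,n-1} - \supp z_{j,n}.$$
Thus $e_{j,n}$ is the largest projection $e \le e_{j,n-1}$ with
$r_{j,n} \xi_n e = 0$. All these operators are affiliated with
$\M_n$, and
\begin{equation} \label{Eq-yz}
y_{j,n} + z_{j,n} = e_{j,n-1} x_n e_{j,n-1}, \qquad e_{j,n}
y_{j,n} e_{j,n} = e_{j,n} x_n e_{j,n}.
\end{equation}
Finally, put $e_j = \bigwedge_n e_{j,n}$ and $\sigma_j = \sum_n
\tau(z_{j,n})$.

\begin{lemma} \label{Lem-Proj}
For all $j \ge 0$ and $n \ge 1$ we have
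\begin{itemize}
\item[i)] $e_{j,n} \le e_{j+1,n}$ and $0 \le y_{j,n} \le
\lambda_j$.
\item[ii)] $\sigma_j \le \sup_N \tau\big( (1 - e_{j,N}) x_N \big)
\le 1$.
\item[iii)] $\displaystyle \tau(1 - e_j) \le \sum_{n \ge 1}
\tau(r_{j,n}) \le \sum_{i \ge j} \frac{\sigma_i}{\lambda_i} \le
\frac{2}{\lambda_j}$.
\end{itemize}
\end{lemma}

\dem By induction on $n$ we have $e_{j,n} \le e_{j,n-1} \le
e_{j+1,n-1}$. Since $r_{j+1,n} \le r_{j,n}$, we also have
$r_{j+1,n} \xi_n e_{j,n} = 0$. Hence $e_{j,n} \le e_{j+1,n}$. As
$1 - r_{j,n} \le 1 - l_{j,n}$,
$$\|y_{j,n}\|_\infty = \big\| (1 - r_{j,n}) \xi_n e_{j,n-1} \xi_n
(1 - r_{j,n}) \big\|_\infty \le \lambda_j.$$
This proves i). By \eqref{Eq-yz}, $\tau(y_{j,n}) \ge \tau(e_{j,n}
x_n)$. Therefore, for $n \le N$,
$$\tau(z_{j,n}) \le \tau\big( (e_{j,n-1} - e_{j,n}) x_n \big) =
\tau\big( (e_{j,n-1} - e_{j,n}) x_N \big),$$
and ii) follows by summation. The projection $e_{j,n-1} - e_{j,n}$
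is the right support of $r_{j,n} \xi_n e_{j,n-1}$, whose left
support lies under $r_{j,n}$. Thus
\begin{equation} \label{Eq-Rank}
\tau(e_{j,n-1} - e_{j,n}) \le \tau(r_{j,n}) \le \sum_{i \ge j}
\tau(l_{i,n}).
\end{equation}
Moreover
$$\lambda_i \tau(l_{i,n}) \le \tau\big( l_{i,n} \xi_n e_{i,n-1}
\xi_n \big) \le \tau\big( r_{i,n} \xi_n e_{i,n-1} \xi_n \big) =
\tau(z_{i,n}).$$
Summing over $n$ gives iii). \fin

\subsection{The large jumps}

For fixed $n$, the projections $r_{j,n}$ decrease to $0$ as $j \to
\infty$. Define the positive operators
$$a_{j,n} = e_{j,n-1} \xi_n (r_{j,n} - r_{j+1,n}) \xi_n e_{j,n-1},
\qquad A_{m,n} = \sum_{0 \le j < m} a_{j,n}, \qquad a_n = \sum_{j
\ge 0} a_{j,n}.$$
The last series converges in $L_1(\M_n)$, because $\tau(a_{j,n})
\le \tau((r_{j,n} - r_{j+1,n}) x_n)$.

\begin{lemma} \label{Lem-Jumps}
For all $j, m \ge 0$ and $n \ge 1$ we have
\begin{itemize}
\item[i)] $a_{j,n} \le z_{j,n}$ and $a_{j,n} \le \lambda_{j+1}
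(e_{j,n-1} - e_{j,n})$.
\item[ii)] $e_{m,n-1} a_n e_{m,n-1} = z_{m,n} + A_{m,n}$.
\item[iii)] $\displaystyle \sum_{n \ge 1} \|A_{m,n}\|_2^2 \le
\Big\| \sum_{n \ge 1} A_{m,n} \Big\|_2^2 \le 4 \lambda_m$.
\end{itemize}
\end{lemma}

\dem The inequality $a_{j,n} \le z_{j,n}$ is clear, and it shows
that $a_{j,n}$ is supported under $e_{j,n-1} - e_{j,n}$. Since
$e_{j,n-1} \le e_{j+1,n-1}$,
$$a_{j,n} \le e_{j,n-1} \xi_n (1 - r_{j+1,n}) \xi_n e_{j,n-1} =
e_{j,n-1} y_{j+1,n} e_{j,n-1} \le \lambda_{j+1}.$$
This gives i). Compression by $e_{m,n-1}$ leaves $a_{j,n}$
unchanged if $j < m$. If $j \ge m$, it turns $a_{j,n}$ into
$e_{m,n-1} \xi_n (r_{j,n} - r_{j+1,n}) \xi_n e_{m,n-1}$, and these
terms add up to $z_{m,n}$. This gives ii).

By i), the positive operator $\sum_n a_{j,n}$ has norm at most
$\lambda_{j+1}$ and trace at most $\sigma_j \le 1$. Hence
$$\Big\| \sum_{n \ge 1} A_{m,n} \Big\|_2 \le \sum_{j < m}
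\lambda_{j+1}^{1/2} \le 2 \lambda_m^{1/2}.$$
The first inequality in iii) holds because $\tau(ab) \ge 0$ for
positive $a$ and $b$. \fin

After removing the large jumps we are left with the self-adjoint
martingale differences
$$u_n = dx_n - \D_n a_n = \D_n (x_n - a_n) \qquad (n \ge 2).$$
They satisfy a quadratic estimate at every level simultaneously.
The telescoping argument below is a variant of the one used at a
single level for the noncommutative Gundy decomposition
\cite{PR,R2}.

\begin{lemma} \label{Lem-Energy}
For every $m \ge 0$, the operators $e_{m,n-1} u_n e_{m,n-1}$ are
bounded and
$$\sum_{n \ge 2} \big\| e_{m,n-1} u_n e_{m,n-1} \big\|_2^2 \le 25
\lambda_m.$$
\end{lemma}

\dem By \eqref{Eq-yz} and Lemma \ref{Lem-Jumps} ii),
$$e_{m,n-1} u_n e_{m,n-1} = \D_n y_{m,n} - \D_n A_{m,n},$$
which is bounded. In view of Lemma \ref{Lem-Jumps} iii), it
suffices to show that $\sum_n \|\D_n y_{m,n}\|_2^2 \le 9
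\lambda_m$. Put
$$v_n = e_{m,n} x_n e_{m,n} = e_{m,n} y_{m,n} e_{m,n}, \qquad
\pi_n = e_{m,n-1} - e_{m,n}.$$
Then $0 \le v_n \le \lambda_m$ and $\tau(v_n) \le 1$. The
decomposition $y_{m,n} = v_n + \pi_n y_{m,n} e_{m,n} + y_{m,n}
\pi_n$ is orthogonal in $L_2(\M)$, so
$$\|y_{m,n}\|_2^2 \le \|v_n\|_2^2 + 2 \lambda_m^2 \tau(\pi_n).$$
By \eqref{Eq-yz}, $v_{n-1} - \E_{n-1} y_{m,n} = \E_{n-1} z_{m,n}$.
Hence
$$\|v_{n-1}\|_2^2 - \|\E_{n-1} y_{m,n}\|_2^2 = \tau \Big( \big(
v_{n-1} + \E_{n-1} y_{m,n} \big) \E_{n-1} z_{m,n} \Big) \le 2
\lambda_m \tau(z_{m,n}).$$
Now $\|\D_n y_{m,n}\|_2^2 = \|y_{m,n}\|_2^2 - \|\E_{n-1}
y_{m,n}\|_2^2$. Adding the last two displays, summing over $n$ and
using Lemma \ref{Lem-Proj}, we obtain
$$\sum_{n=2}^N \|\D_n y_{m,n}\|_2^2 \le \|v_N\|_2^2 + 2
\lambda_m^2 \tau(1 - e_m) + 2 \lambda_m \sigma_m \le 7
\lambda_m.$$ \fin

\subsection{The three martingales}

For fixed $n$, the projections $e_{j,n-1}$ increase to $1$ as $j
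\to \infty$. For each $n \ge 2$ we can therefore choose $m_n$ so
large that
$$\varepsilon_n = u_n - e_{m_n,n-1} u_n e_{m_n,n-1} \quad
\mbox{satisfies} \quad \|\varepsilon_n\|_1 \le 2^{-n}.$$
This truncation only serves to keep the sums below finite. Let
$p_{j,n} = e_{j,n} - e_{j-1,n}$, with $e_{-1,n} = 0$. We set
$dx_1^d = x_1$, $dx_1^c = dx_1^r = 0$ and, for $n \ge 2$,
\begin{equation} \label{Eq-Dec}
\begin{aligned}
dx_n^d & = \D_n a_n + \varepsilon_n, \\
dx_n^c & = \sum_{0 \le i \le j \le m_n} p_{i,n-1} \, u_n \,
p_{j,n-1}, \\
dx_n^r & = \sum_{0 \le j < i \le m_n} p_{i,n-1} \, u_n \,
p_{j,n-1}.
\end{aligned}
\end{equation}
The projections involved belong to $\M_{n-1}$, so these are
martingale differences. Their sum is $dx_n$, and $dx_n^c, dx_n^r
\in \M$ by Lemma \ref{Lem-Energy}. We also record that
\begin{equation} \label{Eq-Error}
\|x_1\|_1 + \sum_{n \ge 2} \|\varepsilon_n\|_1 \le 2.
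\end{equation}

\section{Proof of Theorem A}
\label{S2}

We use the decomposition \eqref{Eq-Dec} with $\lambda_j = T^{2j}$.
Since $\tau(1) = 1$, only the values $\lambda \ge 1$ need to be
considered in this section.

\subsection{Step 1:} \textbf{Proof of the estimate}
$$\max \big\{ \|s_c(x^c)\|_{1,\infty}, \|s_r(x^r)\|_{1,\infty}
\big\} \le 27 \, T.$$
Fix $m \ge 0$. The blocks $p_{i,n-1} u_n p_{j,n-1}$ with $i,j \le
m$ are orthogonal in $L_2(\M)$ and add up to $e_{m,n-1} u_n
e_{m,n-1}$. Both $dx_n^c \, e_{m,n-1}$ and $e_{m,n-1} \, dx_n^r$
are sums of some of these blocks. Let $S = \sum_{n=2}^N \E_{n-1}
|dx_n^c|^2$. Since $e_m \le e_{m,n-1} \in \M_{n-1}$, Lemma
\ref{Lem-Energy} yields
$$\tau(e_m S e_m) \le \sum_{n=2}^N \tau \big( e_{m,n-1}
|dx_n^c|^2 \big) = \sum_{n=2}^N \big\| dx_n^c \, e_{m,n-1}
\big\|_2^2 \le 25 \lambda_m.$$
From \eqref{Eq-Compress} and Chebyshev's inequality we deduce
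\begin{equation} \label{Eq-Square}
\tau \big\{ s_c(x^c) > \lambda \big\} \le \tau(1 - e_m) + \frac{25
\lambda_m}{\lambda^2}.
\end{equation}
The same argument gives the same bound for $s_r(x^r)$. So far we
have not used the particular choice of levels. Now let $m$ be the
largest integer with $\lambda_m \le \lambda T$. Then $\lambda_m >
\lambda/T$, and by Lemma \ref{Lem-Proj} iii) the right side of
\eqref{Eq-Square} is at most $27T/\lambda$.

\subsection{Step 2:} \textbf{Proof of the estimate}
$$\|dx^d\|_{L_{1,\infty}(\M;\ell_1)} \le 158.$$
We need the $L_2$ case of the dual Doob inequality \cite{J}. For
positive $w_n \in L_2(\M)$ it reads
\begin{equation} \label{Eq-Doob}
\Big\| \sum_{n=2}^N \E_{n-1} w_n \Big\|_2 \le 2 \Big\|
\sum_{n=2}^N w_n \Big\|_2.
\end{equation}
Indeed, if $S_n = \sum_{i=2}^n \E_{i-1} w_i$, then $\tau(S_n^2 -
S_{n-1}^2) \le 2 \tau(S_n w_n) \le 2 \tau(S_N w_n)$, and
\eqref{Eq-Doob} follows by summation and the Cauchy--Schwarz
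inequality.

For $n \ge 2$, $dx_n^d$ is the difference of the positive
operators $a_n + \varepsilon_n^+$ and $\E_{n-1} a_n +
\varepsilon_n^-$. It is thus enough to estimate, uniformly in $N$,
$$W = x_1 + \sum_{n=2}^N \big( |\varepsilon_n| + a_n + \E_{n-1}
a_n \big).$$
Choose $m$ with $\lambda_m \le \lambda < \lambda_{m+1}$ and let $e
= e_{m+1}$, so that $\tau(1-e) \le 2/\lambda$. We have $e \le
e_{m+1,n-1} \in \M_{n-1}$ and, by Lemma \ref{Lem-Jumps} ii),
$$e_{m+1,n-1} \, a_n \, e_{m+1,n-1} = z_{m+1,n} + a_{m,n} +
A_{m,n}.$$
It follows that $eWe = eW_1e + eW_2e$, where
\begin{align*}
W_1 & = x_1 + \sum_{n=2}^N |\varepsilon_n| + \sum_{n=2}^N
(\mathrm{id} + \E_{n-1}) \big( z_{m+1,n} + a_{m,n} \big), \\
W_2 & = \sum_{n=2}^N (\mathrm{id} + \E_{n-1}) A_{m,n}.
\end{align*}
By \eqref{Eq-Error}, $\|W_1\|_1 \le 2 + 2(\sigma_{m+1} + \sigma_m)
\le 6$. By \eqref{Eq-Doob} and Lemma \ref{Lem-Jumps} iii),
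$\|W_2\|_2 \le 6 \sqrt{\lambda}$. Using \eqref{Eq-Triangle} and
\eqref{Eq-Compress} we conclude that
$$\tau\{W > \lambda\} \le \frac{2}{\lambda} + \frac{2
\|W_1\|_1}{\lambda} + \frac{4 \|W_2\|_2^2}{\lambda^2} \le
\frac{158}{\lambda}.$$
This proves Theorem \ref{ThA}. \fin

\section{Proof of Theorem B}
\label{S3}

For the upper estimate we keep the decomposition of Section
\ref{S2}. Regularity enters only through the next lemma, which is
a noncommutative version of the first implication in \cite[Lemma
3.1]{P}.

\begin{lemma} \label{Lem-Supp}
If the filtration is $\kk$-regular, $n \ge 2$ and $a \in \M_n$ is
positive, then
$$\tau(\supp \E_{n-1} a) \le \kk \, \tau(\supp a).$$
\end{lemma}

\dem Let $b = \E_{n-1} a$, so that $a \le \kk b$. For $\delta > 0$
the operator $w = (b+\delta)^{-1/2} a (b+\delta)^{-1/2}$ satisfies
$0 \le w \le \kk$, and its support is equivalent to that of $a$.
Hence
$$\tau\big( b (b+\delta)^{-1} \big) = \tau(\E_{n-1} w) = \tau(w)
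\le \kk \, \tau(\supp a).$$
Now let $\delta \to 0$. \fin

\subsection{Step 1:} \textbf{Proof of the estimate}
$$\lambda \sum_{n \ge 1} \tau \big\{ |dx_n^d| > \lambda \big\} \le
34 + \frac{2 \log \kk}{\log T} \qquad (\lambda > 0).$$
Call an index $j$ \emph{low} if $\lambda_{j+1} \le \lambda$,
\emph{high} if $\lambda_j \ge \kk \lambda$, and
\emph{intermediate} otherwise. For $n \ge 2$ write $dx_n^d =
\alpha_n + \beta_n + \gamma_n$ with
$$\alpha_n = \sum_{j \ \mathrm{high}} \D_n a_{j,n}, \qquad \beta_n
= \sum_{j \ \mathrm{low}} \D_n a_{j,n}, \qquad \gamma_n =
\varepsilon_n + \sum_{j \ \mathrm{intermediate}} \D_n a_{j,n},$$
and put $\alpha_1 = \beta_1 = 0$, $\gamma_1 = x_1$.

The high part has small support. Since $\supp a_{j,n} \le
e_{j,n-1} - e_{j,n}$, Lemmas \ref{Lem-Supp} and \ref{Lem-Proj}
give
$$\sum_{n} \tau(\supp \alpha_n) \le (1+\kk) \sum_{j \
\mathrm{high}} \tau(1 - e_j) \le 2\kk \cdot \frac43 \cdot
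\frac{2}{\kk \lambda} \le \frac{6}{\lambda}.$$
The low part is controlled in $L_2$. If there are no low indices
it vanishes. Otherwise $\beta_n = \D_n A_{m,n}$ for some $m$ with
$\lambda_m \le \lambda$, and Lemma \ref{Lem-Jumps} iii) gives
$\sum_n \|\beta_n\|_2^2 \le 4 \lambda$.

Finally, the intermediate indices satisfy $\lambda T^{-2} < T^{2j}
< \kk \lambda$, so there are at most $2 + \log \kk / (2 \log T)$
of them. Each one contributes $\sum_n \|\D_n a_{j,n}\|_1 \le 2
\sigma_j \le 2$. Together with \eqref{Eq-Error} this shows that
$$\sum_n \|\gamma_n\|_1 \le 6 + \frac{\log \kk}{\log T}.$$
By \eqref{Eq-Triangle} and Chebyshev's inequality,
$$\sum_n \tau \big\{ |dx_n^d| > \lambda \big\} \le \sum_n
\tau(\supp \alpha_n) + \frac{4}{\lambda^2} \sum_n \|\beta_n\|_2^2
+ \frac{2}{\lambda} \sum_n \|\gamma_n\|_1,$$
and the estimate follows. This proves part i).

\subsection{Step 2:} \textbf{Proof of the lower estimate.}
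Rare large jumps are the classical obstruction to controlling
$s(f)$ without regularity, compare \cite{BG}. We shall compensate
such jumps by long runs of unit steps, and repeat this at many
scales. On a binary filtration a martingale decomposition cannot
separate a jump from its compensating step.

\begin{lemma} \label{Lem-Example}
Let $M_0 = 1, M_1, \ldots, M_N$ be integers with $N \ge 1$ and
$M_j \ge 2 M_{j-1}$. There exist a finite probability space with
an $M_N$-regular filtration, a martingale $0 \le f \le M_N$ with
$f_1 = 1$ and terminal value in $\{0, M_N\}$, and disjoint sets of
times $I_1, \ldots, I_N$ with the following property. For every
martingale decomposition $f = g+h$ and every $1 \le j \le N$, one
of the following two events has probability at least $1/(4
M_{j-1})$:
\begin{itemize}
\item[a)] $s(g) \ge \frac14 \sqrt{M_{j-1} M_j}$.
\item[b)] $|dh_n| > 1/2$ for at least $M_{j-1}/2$ times $n \in
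I_j$.
\end{itemize}
In the second case, $\sum_{n \in I_j} \Pb\{|dh_n| > 1/2\} \ge
1/8$.
\end{lemma}

\dem Let $I_1, \ldots, I_N$ be consecutive intervals of integers,
starting at $2$, with $|I_j| = M_{j-1}$. We define $f$ as a Markov
chain with $f_1 = 1$. Let $n \in I_j$. If $f_{n-1} \in \{0,
M_j\}$, then $f_n = f_{n-1}$. If $f_{n-1} = v \in \{1, \ldots,
M_{j-1}\}$, then
$$f_n = \begin{cases} M_j & \mbox{with probability } \
\dfrac{1}{M_j - v + 1}, \\[8pt] v-1 & \mbox{with probability } \
\dfrac{M_j - v}{M_j - v + 1}. \end{cases}$$
After $I_N$ the chain stays constant. We take the space of paths
with the natural filtration. In the second case above,
\begin{equation} \label{Eq-Variance}
\E_{n-1} df_n = 0 \quad \mbox{and} \quad \E_{n-1} |df_n|^2 = M_j -
v \ge M_j/2,
\end{equation}
so $f$ is a martingale. Every transition has probability at least
$1/M_N$, so the filtration is $M_N$-regular. By induction, the
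chain enters $I_j$ with a value in $\{0, M_{j-1}\}$ and leaves it
with a value in $\{0, M_j\}$. As its mean is $1$, the entering
value is $M_{j-1}$ with probability $1/M_{j-1}$.

Fix $j$. Let $B$ be an atom of the $\sigma$-algebra just before
$I_j$ on which the chain equals $M_{j-1}$. Let $B' \subset B$ be
the event that all steps in $I_j$ equal $-1$. On $B \setminus B'$
the chain leaves $I_j$ with the value $M_j$, and on $B'$ with the
value $0$. The martingale property gives
$$\Pb(B') = \big( 1 - M_{j-1}/M_j \big) \Pb(B) \ge \Pb(B)/2.$$
For $n \in I_j$, the set $B'$ lies in a single atom of
$\mathsf{A}_{n-1}$, which splits into exactly two atoms of
$\mathsf{A}_n$. The $\mathsf{A}_n$-measurable functions of mean
zero on that atom form a one-dimensional space. Hence $dg_n =
\theta_n df_n$ there, for a scalar $\theta_n = \theta_n(B)$. By
\eqref{Eq-Variance}, on $B'$ we have
$$\E_{n-1} |dg_n|^2 \ge |\theta_n|^2 M_j / 2 \quad \mbox{and}
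\quad |dh_n| = |1 - \theta_n|.$$
If $|\theta_n| \ge 1/2$ for at least half of the times $n \in
I_j$, then $s(g)^2 \ge M_{j-1} M_j / 16$ on $B'$, which is a).
Otherwise b) holds on $B'$. The sets $B'$ are disjoint and have
total probability at least $1/(2 M_{j-1})$, so one of the two
events has probability at least $1/(4 M_{j-1})$. The last
assertion follows by integration. \fin

To prove part ii), put
$$N = \Big\lfloor \frac{\log \kk}{11 \log T} \Big\rfloor, \qquad R
= \lfloor 256 \, T^2 \rfloor + 1, \qquad M_j = R^j.$$
If $N = 0$ we take $f = 1$. Otherwise, note that $R \le 257 \, T^2
\le T^{11}$. Thus $M_N \le \kk$, and the filtration of Lemma
\ref{Lem-Example} is $\kk$-regular. Alternative a) for some $j$
would give
$$\|s(g)\|_{1,\infty} \ge \frac{\sqrt{R} \, M_{j-1}}{4} \cdot
\frac{1}{4 M_{j-1}} = \frac{\sqrt{R}}{16} > T.$$
So if $\|s(g)\|_{1,\infty} \le T$, alternative b) holds for all
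$j$, and
$$\frac12 \sum_{n \ge 1} \Pb \big\{ |dh_n| > 1/2 \big\} \ge
\frac{N}{16}.$$

\subsection{Step 3:} \textbf{The order of the best constant.}
Let $\kk$ be large. Theorem \ref{ThA} and part i) with $T =
\sqrt{\log \kk}$ give
$$\|s_c(x^c)\|_{1,\infty} + \|s_r(x^r)\|_{1,\infty} +
\|dx^d\|_{L_{1,\infty}(\M_{\oplus \infty})} \le \cc \, \frac{\log
\kk}{\log\log \kk} \, \|x\|_1.$$
Conversely, take the martingale of part ii) with $T = \log \kk$.
Each of its martingale decompositions satisfies
\begin{equation} \label{Eq-Lower}
\|s(g)\|_{1,\infty} + \sup_{\lambda > 0} \, \lambda \sum_{n \ge 1}
\Pb \big\{ |dh_n| > \lambda \big\} \ge \min \Big\{ \log \kk, \,
\frac{1}{16} \Big\lfloor \frac{\log \kk}{11 \log\log \kk}
\Big\rfloor \Big\}.
\end{equation}
In a commutative algebra $s(x^c + x^r) \le s(x^c) + s(x^r)$, so
decompositions into two and into three martingales lead to
equivalent constants. Both bounds therefore apply in both
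settings, and Theorem \ref{ThB} is proved. \fin

\section{Applications and Comments}
\label{S4}

We first prove Theorem \ref{ThC}, and then compare our
decomposition with the classical one.

\subsection{A martingale with no weak decomposition}

For each $i \ge 1$, let $f^{(i)}$ be the martingale on $\Omega_i$
given by Lemma \ref{Lem-Example} with
$$N = 4^i \quad \mbox{and} \quad M_j = (2^i M_{j-1})^i.$$
Let $\Omega$ be the disjoint union of the $\Omega_i$, with
$\Omega_i$ given mass $2^{-i}$. Let $\mathsf{A}_n$ be generated by
the atoms at time $n$ of all the $\Omega_i$, and put $f = i
f^{(i)}$ on $\Omega_i$. Then $f$ is the martingale of conditional
expectations of a positive function with integral $\sum_i i 2^{-i}
= 2$.

Suppose that $f = g+h$ and that $\Pb\{s(g) \ge t\} \le K t^{-p}$
for all $t > 0$. Apply Lemma \ref{Lem-Example} on $\Omega_i$ to
$g/i$ and $h/i$. If $ip \ge 4$ and alternative a) holds for some
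$j$, then
$$\frac{1}{4 \cdot 2^i M_{j-1}} \le \Pb \Big\{ s(g) \ge \frac14
\sqrt{M_j} \Big\} \le \frac{4^p K}{M_j^{p/2}} \le \frac{4^p
K}{(2^i M_{j-1})^2},$$
which forces $2^i \le 4^{p+1} K$. Thus, for all large $i$,
alternative b) holds for each of the $4^i$ values of $j$, and
$$\sum_{n \ge 1} \Pb \big\{ |dh_n| > i/2 \big\} \ge 2^{-i} \cdot
\frac{4^i}{8}.$$
Letting $i \to \infty$ proves Theorem \ref{ThC} i). \fin

\subsection{Integrability in place of regularity}

Since $\psi$ is increasing, $\| \cdot \|_\psi$ is a symmetric
norm. Splitting $x$ into four positive parts and normalizing, we
may assume that $x \ge 0$ and $\tau(x) = 1$. Then $K = \|x\|_\psi
\ge 1$. We use the decomposition \eqref{Eq-Dec} of $x_n = \E_n x$
with the levels
$$\lambda_j = 4^j j!.$$
By Lemma \ref{Lem-Proj},
$$\sigma_j \le \tau\big( (1 - e_j) x \big) \le \kappa_j :=
\int_0^{\min\{1, 2/\lambda_j\}} \mu_t(x) \, dt.$$
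As $j! \ge (j/\mathrm{e})^j$, the number of indices $j \ge 0$ with
$\lambda_j \le 2/t$ is at most $\cc \, \psi(1/t)$ for $0 < t \le
1$. Hence $\sum_j \kappa_j \le \cc K$, and \eqref{Eq-Error} gives
$$\sum_{n \ge 1} \|dx_n^d\|_1 \le 2 + 2 \sum_{j \ge 0} \sigma_j
\le \cc K.$$
The sequence $(\kappa_j)$ is decreasing, so $\kappa_m \le \cc K /
(m+1)$. Since $\lambda_{m+1} = 4(m+1) \lambda_m$, Lemma
\ref{Lem-Proj} iii) improves to
$$\tau(1 - e_m) \le \frac{2 \kappa_m}{\lambda_m} \le \frac{\cc
K}{\lambda_{m+1}}.$$
For $\lambda \ge 1$ we apply \eqref{Eq-Square} with $\lambda_m \le
\lambda < \lambda_{m+1}$ and find $\lambda \, \tau\{s_c(x^c) >
\lambda\} \le \cc K$. The same holds for $s_r(x^r)$. This proves
the inequality in Theorem \ref{ThC} ii).

For its optimality, let $w = o(\psi)$ be positive and increasing,
and let $f$ be the martingale in \eqref{Eq-Lower}. Its terminal
value $f_\infty$ equals some $M \le \kk$ on a set of probability
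$1/M$ and vanishes elsewhere. Since $\psi(\kk/s) \le \psi(\kk) (1
+ \log(1/s))$ for $0 < s \le 1$,
$$\int_0^1 \mu_t(f_\infty) \, w(1/t) \, dt = \int_0^1 w(M/s) \, ds
\le \int_0^1 w(\kk/s) \, ds = o(\psi(\kk))$$
as $\kk \to \infty$. The right side of \eqref{Eq-Lower} has order
$\psi(\kk)$, so no inequality with the weight $w$ is possible.
Theorem \ref{ThC} is proved. \fin

\subsection{Comparison with Davis decomposition}

For a positive scalar martingale $f$ with maximal functions $f_n^*
= \max_{i \le n} f_i$, the construction of Section \ref{S1} gives
$$e_{j,n} = \chi_{\{f_n^* \le \lambda_j\}} \quad \mbox{and} \quad
a_n = f_n \, \chi_{\{f_{n-1}^* \le \lambda_j < f_n \
\mathrm{for\ some}\ j\}}.$$
So the diagonal part collects the times at which $f$ reaches a new
level. Davis' decomposition \cite{D}, which is the one used in
\cite{P}, collects the times at which $f^*$ at least doubles.
Spreading the levels apart is what lowers the number of
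intermediate scales in Section \ref{S3} from $\log \kk$ to $\log
\kk / \log T$.

The space $\ell_1$ in \eqref{WB1}, and hence in Theorem \ref{ThA},
cannot be replaced by $\ell_q$ for any $0 < q < 1$. Indeed, apply
Lemma \ref{Lem-Example} with $N = j = 2$, $M_1 = M$ and $M_2 =
M^2$. Every martingale decomposition then satisfies
$$\|s(g)\|_{1,\infty} \ge \frac{\sqrt{M}}{16} \quad \mbox{or}
\quad \Big\| \Big( \sum_{n \ge 1} |dh_n|^q \Big)^{1/q}
\Big\|_{1,\infty} \ge \frac{(M/2)^{1/q}}{8M},$$
and both bounds tend to infinity with $M$.

\subsection{Related results}

For the optimal constants in the strong noncommutative Burkholder
inequality we refer to \cite{R3} and to the recent paper
\cite{JOWZ}, where the order $p/\log p$ is obtained as $p \to
\infty$. Theorems \ref{ThB} and \ref{ThC} do not conflict with the
adapted decompositions of \cite{JRWZ,P,R3}. They show that the
loss in \eqref{WB2} comes entirely from requiring the pieces to be
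martingales.

\end{document}
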